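# Acoustic Turbulence Beyond One Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the nonlinear damping and frequency correction of a homogeneous random field of sound waves in three dimensions through two loops, including the vertex correction. All new logarithms of time cancel, but a finite two-loop term survives on the kinetic time scale. Consequently the three-wave kinetic equation does not sum the secular terms of the perturbation series. The leading coefficient of third harmonic generation, for example, exceeds its kinetic value by more than 25%, however small the amplitude.

## 1. Introduction and General Discussion

The theory of weak turbulence rests on a property of perturbation series. If the waves have amplitude $\epsilon$ and interact in resonant triads, the fastest growing terms in the expansion of the spectrum are powers of $T=\epsilon^2t$. For dispersive waves these terms are the iterates of one collision integral, and their sum solves the kinetic equation (KE) [1,2]. Diagrams that correct the vertex grow more slowly and drop out as $\epsilon\to0$.

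Sound is a borderline case, because its resonant triads are collinear. Zakharov and Sagdeev [3] applied the KE to it and obtained the spectrum $k^{-3/2}$. Newell and Aucoin [4] argued that in three dimensions diffraction is enough to give an asymptotic closure. Kadomtsev and Petviashvili [5] disputed the use of the KE and expected shocks.

L'vov, L'vov, Newell and Zakharov [6] calculated the damping and the frequency correction at one loop. They found a correction of order $\epsilon^2\ln(1/\epsilon^2)$ which, owing to a cancellation, is linear in the wave number and gives no dispersion. (A logarithmic correction to the sound speed had been found for thermal phonons by Andreev and Khalatnikov [7].) They also proposed a balance equation with broadened resonances. They noted, however, that the diffraction, shock and interaction times can coincide. They estimated some two-loop diagrams to be as large as the one-loop term, and left their approximation uncontrolled.

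Later work has not, to our knowledge, closed this gap. Ref. [8] studied the balance equation and asked whether the KE is adequate for sound even at small amplitude. The dispersionless KE has been carried over to fast magnetosonic waves [9]. Simulations show a $k^{-3/2}$ spectrum without dispersion, with a constant different from the weakly dispersive one [10]. Rosenhaus *et al.* [11] wrote down the two-loop diagrams for a general cubic interaction in a stationary state, but did not treat collinear resonances. A failure of the golden rule is known for weakly dispersive phonons in two dimensions [12]. Three questions remain.

1. Is the frequency correction still free of dispersion beyond logarithmic accuracy?
2. What do the two-loop diagrams add to the damping and the frequency?
3. Does the KE give the correct $T^2$ term of the spectrum?

We answer all three for the Euler equations with Gaussian initial data. Let $G$ be the mean Green's function of a wave of frequency $\omega$, with the linear oscillation removed, and let $e$ be the spectrum. We shall show that

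$$
\ln G=-T\,[\gamma+i(\nu\omega\ln t+\chi)]+T^2Z+\dots, \tag{1.1}
$$

$$
e(t)=e+T\,St+T^2\left(\tfrac12St'[St]+D\right)+\dots \tag{1.2}
$$

Here $\gamma$, $\nu$ and the collision integral $St$ are the known one-loop quantities, and $St'$ is the derivative of $St$ with respect to the spectrum. The new quantities $\chi$, $Z$ and $D$ are given explicitly in (3.7), (4.4), (4.5), (4.11) and (4.12).

The finite shift $\chi$ is dispersive. The two-loop term $Z$ contains no $\ln t$, so through this order all logarithms are absorbed by a change of the sound speed. Both $Z$ and $D$ depend only on the spectrum along the same ray.

The KE requires $D=0$, and this is false. Suppose that the initial spectrum on a ray ends at the wave number $q_+$. In the band $2q_+<\omega<3q_+$ the $T^2$ term is the leading one. There it exceeds the kinetic prediction by a factor $R>5/4$, and as $\omega\to3q_+$,

$$
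R\to\frac43+\frac4{\pi^2}\left[{\rm Li}_2\!\left(\tfrac14\right)-\tfrac32\ln^2\tfrac43\right]=1.391\ldots, \tag{1.3}
$$

whatever the spectrum, the amplitude and the adiabatic constant.

Like the closure they test, these results concern the coefficients of the expansion in $\epsilon$. Each displayed term is the long-time limit of an exact coefficient, with an error smaller by a power of $t$. We make no claim about convergence of the series.

**The paper is organized as follows.** Section 2 sets up the equation of motion, and Section 3 completes the one-loop calculation. Section 4 evaluates the two-loop diagrams and applies them to short waves and to the third harmonic. Section 5 lists what remains open. The diagram rules and error estimates are in the Appendices.

## 2. Equation of Motion for Weak Sound

### A. Wave amplitudes

Set the ambient density and the sound speed equal to one. Let the density be $1+\eta$ and the pressure $(1+\eta)^\mu/\mu$. A potential flow obeys

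$$
\partial_t\eta+\nabla\cdot{\bf v}=-\nabla\cdot(\eta{\bf v}),\qquad
\partial_t{\bf v}+\nabla\eta=-\tfrac12\nabla\left[v^2+(\mu-2)\eta^2+\dots\right]. \tag{2.1}
$$

The omitted powers of $\eta$ vanish for $\mu=2$. Appendix D shows that in general they only add a constant to the sound speed, so we drop them.

We label a wave by $\xi=(\omega,{\bf m})$, where $\omega$ is a frequency of either sign and ${\bf m}$ is the direction of propagation. Then ${\bf k}=\omega{\bf m}$, $d\xi=\omega^2d\omega\,d{\bf m}$, and $-\xi$ means $(-\omega,{\bf m})$. Put

$$
(\eta,{\bf v})=\epsilon\int(1,{\bf m})\,a_\xi\exp(i{\bf k}\cdot{\bf x}-i\omega t)\,d\xi,\qquad a_{-\xi}=a_\xi^* .
$$

Equations (2.1) become

$$
\partial_ta_\xi=-\frac{i\epsilon\omega}4\int W\,a_1a_2\exp(i\Omega t)\,d_{12}, \tag{2.2}
$$

where $d_{12}=\delta({\bf k}-{\bf k}_1-{\bf k}_2)\,d\xi_1d\xi_2$ and

$$
\Omega=\omega-\omega_1-\omega_2,\qquad W=\mu-2+{\bf m}\cdot{\bf m}_1+{\bf m}\cdot{\bf m}_2+{\bf m}_1\cdot{\bf m}_2 .
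$$

Nonresonant triads and all angles are retained. For collinear waves $W=\mu+1$, and we write $\lambda=\pi^2(\mu+1)^2/4$.

### B. Statistical objects

The initial field is Gaussian, with $\langle a_\xi a^*_{\xi'}\rangle=e(\xi)\delta(\xi-\xi')$. The spectrum $e(\xi)=e(-\xi)$ is smooth and vanishes outside $0<q_-\le|\omega|\le q_+$. It need not be isotropic.

Let $G(\xi,t)$ and $C(\xi;t,s)$ be the coefficients of $\delta(\xi-\xi')$ in $\langle\delta a_\xi(t)/\delta a_{\xi'}(0)\rangle$ and $\langle a_\xi(t)a^*_{\xi'}(s)\rangle$. We expand

$$
G=1+\epsilon^2g+\epsilon^4g^{(2)}+\dots,\qquad C(\xi;t,t)=e+\epsilon^2e^{(1)}+\epsilon^4e^{(2)}+\dots
$$

The precise form of the two-loop statements (1.1) and (1.2) is

$$
g^{(2)}-\tfrac12g^2=t^2Z+O(t^{2-\sigma}),\qquad
e^{(2)}=t^2\left(\tfrac12St'[St]+D\right)+O(t^{2-\sigma}). \tag{2.3}
$$

These hold after integration against any smooth function $\varphi(\xi)$ with compact support in $\omega\ne0$. Throughout, $\sigma$ denotes some positive exponent.

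Subscripts indicate arguments, as in $e_1=e(\xi_1)$. In every integral over $q$ it is understood that $\omega_2=q$, $\omega_1=\omega-q$, all directions equal ${\bf m}$, and $-\infty<q<\infty$.

## 3. Long-time Analysis at One Loop

### A. The basic integral

Every loop has the form

$$
K_f(\tau)=\int f\exp(i\Omega\tau)\,d_{12}=\int\varrho(\Omega)\exp(i\Omega\tau)\,d\Omega .
$$

Use $\omega_1,\omega_2$ and the azimuth $\phi$ about ${\bf m}$ as coordinates. The measure and the triangle inequalities read

$$
d_{12}=\left|\frac{\omega_1\omega_2}\omega\right|d\omega_1d\omega_2d\phi,\qquad
\Omega(2\omega-\Omega)(\Omega+2\omega_1)(\Omega+2\omega_2)\le0 . \tag{3.1}
$$

Our weights $f$ are Hölder continuous with bounded support. Hence $\varrho$ is bounded by ${\rm const}/|\omega|$ and is Hölder continuous except for jumps at $\Omega=0$ and $2\omega$.

The resonance $\Omega=0$ is the *boundary* of the region (3.1), which lies on the side ${\rm sgn}\,\Omega=-{\rm sgn}(\omega\omega_1\omega_2)$. Therefore

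$$
\begin{aligned}
M[f]&\equiv\frac\pi2[\varrho(+0)+\varrho(-0)]=\pi^2\int\left|\frac{\omega_1\omega_2}\omega\right|f\,dq,\\
J[f]&\equiv\varrho(+0)-\varrho(-0)=-2\pi\int\frac{\omega_1\omega_2}\omega f\,dq .
\end{aligned} \tag{3.2}
$$

Subtracting a step function from $\varrho$ and using the sine and cosine integrals gives

$$
\int_0^\tau K_f\,d\tau'=M+iJ(\ln\tau+\gamma_E)+i\lim_{a\to0}\left[\int_{|\Omega|>a}\frac{\varrho\,d\Omega}\Omega+J\ln a\right]+O(\tau^{-\sigma}), \tag{3.3}
$$

where $\gamma_E$ is Euler's constant. If $w(0)=0$, integration by parts with (3.3) yields the rule

$$
\int w(\tau)K_f(\tau)\,d\tau\simeq iJ[f]\int\frac{w(\tau)}\tau\,d\tau . \tag{3.4}
$$

For the weights $w$ met below, which are of size $t$ up to logarithms on $0<\tau<t$, the error is $O(t^{1-\sigma})$. Thus the loop has a memory that decays only as $1/\tau$. For fully dispersive waves $J$ would vanish.

### B. Damping and frequency correction

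Iterating (2.2) twice gives $g(t)=-\int_0^t(t-\tau)\Sigma(\tau)\,d\tau$, where the mass operator $\Sigma$ is $K_f$ with $f=\omega\omega_1W^2e_2/4$. By (3.3),

$$
g=-t\,[\gamma+i(\nu\omega\ln t+\chi)]+O(t^{1-\sigma}), \tag{3.5}
$$

$$
\gamma=\lambda\,{\rm sgn}\,\omega\int|\omega_1\omega_2|\,\omega_1e_2\,dq,\qquad
\nu=\frac{4\lambda}\pi{\cal E}({\bf m}),\qquad{\cal E}=\int q^2e_2\,dq. \tag{3.6}
$$

We used the evenness of $e$, which reduces $\int q(\omega-q)^2e_2\,dq$ to $-2\omega{\cal E}$. This is the cancellation found in [6].

The finite part is calculated in Appendix B:

$$
\chi=\omega\,c_1({\bf m})+\frac{2\lambda}\pi\int q(\omega-q)^2e_2\ln\left|\frac{\omega-q}{\omega q}\right|dq . \tag{3.7}
$$

Waves on all other rays enter only through the speed $c_1$, given in (B2). The second term is dispersive on every ray that carries energy. Indeed, $\chi/\omega=\nu\ln|\omega|+O(1)$ as $\omega\to0$, while $\chi/\omega={\rm const}+O(\omega^{-2})$ as $\omega\to\infty$. On times $t\sim\epsilon^{-2}$ this dispersion is as important as the damping.

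### C. The correlation function

Let $\Phi=K_f$ with $f=\omega^2W^2e_1e_2/8$. The $\epsilon^2$ term of $C$ is

$$
C^{(1)}=e\,[g(t)+g^*(s)]+\int_0^t\!dt'\!\int_0^s\!ds'\,\Phi(t'-s').
$$

The difference $\Psi=\Phi-e\Sigma$ is $K_f$ with

$$
f=\tfrac18\omega W^2N,\qquad N=\omega e_1e_2-\omega_1e_2e-\omega_2e_1e .
$$

Put $\psi(t)=\int_0^t(t-\tau)\Psi\,d\tau$ and $\tau=t-s\ge0$. Then, exactly,

$$
C^{(1)}=e\,g(\tau)+\psi(t)+\psi^*(s)-\psi(\tau).
$$

Applying (3.3) to $\psi$, we find

$$
C^{(1)}=e\,g(\tau)+s\,St+iB\,\ell+O(t^{1-\sigma}),\qquad\ell=t\ln t-s\ln s-\tau\ln\tau, \tag{3.8}
$$

$$
St=\lambda\,{\rm sgn}\,\omega\int|\omega_1\omega_2|N\,dq,\qquad B=-\frac\lambda\pi\int\omega_1\omega_2N\,dq . \tag{3.9}
$$

At $s=t$ this is the first step of the KE. The companion integral $B$ is seen only at unequal times.

Symmetrization over the three frequencies $-\omega,\omega_1,\omega_2$, whose sum is zero, shows that energy is conserved on each ray:

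$$
\int\omega^2St\,d\omega=0. \tag{3.10}
$$

## 4. Diagrammatic Calculation at Two Loops

### A. The two graphs

A diagram of order $\epsilon^4$ has four vertices. Joining its ends gives a connected graph with three lines at each vertex. A line whose removal disconnects the graph has ${\bf k}=0$ and carries a vanishing factor $\omega$ or $e$.

Two graphs remain. The *ring* has two double lines joined by two single lines, and corrects a line of the one-loop diagram. The *tetrahedron* corrects a vertex. Accordingly

$$
Z=Z_{\rm ring}+Z_{\rm tet},\qquad D=D_{\rm ring}+D_{\rm tet}.
$$

The two single lines of a ring have the same wave vector, so their frequencies are equal or opposite. Rings with opposite frequencies are $O(t\ln^3t)$ (Appendix C).

### B. Corrections to the lines

The other rings are generated by the Dyson–Wyld equations [13] with dressed lines and bare vertices:

$$
\partial_tG(t)=-\frac{\epsilon^2\omega}4\int_0^tds\int\omega_1W^2\exp(i\Omega\tau)\,G_1C_2\,G(s)\,d_{12}, \tag{4.1}
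$$

$$
\partial_tC(t,t)=\frac{\epsilon^2\omega}4{\rm Re}\int_0^tds\int W^2\exp(i\Omega\tau)\left[\omega G^*C_1C_2-\omega_1G_1C_2C^*-\omega_2G_2C_1C^*\right]d_{12}. \tag{4.2}
$$

Lines written without time arguments run from $s$ to $t$. To the order needed they are $G=1+\epsilon^2g(\tau)$ and $C=e+\epsilon^2C^{(1)}$. Appendix C shows that the remainders in (3.5) and (3.8) may be dropped.

#### 1. The Green's function

Integrate the $\epsilon^4$ part of (4.1) over time. Subtract

$$
\tfrac12g^2=-\int_0^tdt'\int_0^{t'}ds\,\Sigma(t'-s)\,g(t'),
$$

and use $g(s)+g(\tau)-g(t')\simeq i\nu\omega\ell$. From now on $\tau=t'-s$, and $\ell$ is evaluated at $(t',s)$. The ring part of $g^{(2)}-g^2/2$ becomes

$$
-\int_0^t\!dt'\!\int_0^{t'}\!ds\int\frac{\omega\omega_1}4W^2\exp(i\Omega\tau)
\Big\{s\,St_2+e_2(g_1+g_2-g)(\tau)+i(\nu\omega e_2+B_2)\ell\Big\}d_{12}. \tag{4.3}
$$

The first term in braces gives the time integral of (3.5), evaluated with $St$ in place of $e$. Its logarithm vanishes by (3.10).

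The other terms vanish at $\tau=0$, so (3.4) applies. The logarithm in $g_1+g_2-g$ has the coefficient $\nu_1\omega_1+\nu_2\omega_2-\nu\omega$. This is zero on the ray and does not contribute to $J$. The remaining time integrals are $\iint dt'ds=t^2/2$ and

$$
\iint\frac\ell\tau\,dt'ds=\frac{t^2}2\int_0^1\left[-\frac{x\ln x}{1-x}-\ln(1-x)\right]dx=\frac{\pi^2t^2}{12}.
$$

With $\Delta=\chi_1+\chi_2-\chi$ we obtain

$$
\begin{aligned}
Z_{\rm ring}={}&-\tfrac12(\gamma+i\chi)[St]+\frac{\pi^2}{12}\nu^2\omega^2\\
&-\frac\lambda\pi\int\omega_1^2\omega_2\left\{e_2\,[\,i(\gamma_1+\gamma_2-\gamma)-\Delta\,]+\frac{\pi^2}6B_2\right\}dq .
\end{aligned} \tag{4.4}
$$

The bracket $[St]$ again means that $e$ is replaced by $St$. The speed $c_1$ cancels from $\Delta$, and $c_1[St]=0$ by (3.10) and (B2). Thus (4.4) involves one ray only.

#### 2. The spectrum

Let $N_0,N_1,N_2$ be the derivatives of $N$ with respect to $e,e_1,e_2$. The $\epsilon^2$ term of the square bracket in (4.2) is

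$$
s\,(N_0St+N_1St_1+N_2St_2)+N(g_1+g_2+g^*)(\tau)+i\ell\,(N_1B_1+N_2B_2-N_0B).
$$

The first group gives $\frac12t^2St'[St]$, the second iterate of the KE. We apply (3.4) to the other two and take the real part. The logarithms cancel as before, and

$$
D_{\rm ring}=-\frac\lambda\pi\int\omega_1\omega_2\left[N\Delta-\frac{\pi^2}6(N_1B_1+N_2B_2-N_0B)\right]dq . \tag{4.5}
$$

The first term is the effect of the dispersion (3.7) on the resonance. The second is the effect of the long memory.

### C. Correction to the vertex

#### 1. The diagram

Number the vertices of the tetrahedron so that $t>t_1>t_2>t_3>t_4>0$. Let $\xi_{ij}=-\xi_{ji}$ be the wave entering vertex $i$ from vertex $j$, and put $\Omega_i=\sum_j\omega_{ij}$. The diagram has the form

$$
I[F]=\int d\xi_{12}d\xi_{13}d\xi_{23}\sum W_1W_2W_3W_4\,F\int dt_1\cdots dt_4\exp\Big(-i\sum_i\Omega_it_i\Big).
$$

The other three wave vectors are fixed by $\sum_j{\bf k}_{ij}=0$, and the sum is over the signs of their frequencies.

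By Appendix A, the contributions to $\int\varphi\,g^{(2)}d\xi$ and, for even $\varphi$, to $\int\varphi\,e^{(2)}d\xi$ have the weights

$$
F_G=\frac1{16}\sum_{j=2}^4\varphi(\xi_{j1})\,\omega_{j1}\frac{\partial P}{\partial e_{1j}},\qquad
F_e=-\frac18P\sum_{j=2}^4\varphi(\xi_{1j})\,\omega_{1j}, \tag{4.6}
$$

where

$$
P=\omega_{12}\,(\omega_{13}e_{23}+\omega_{23}e_{13})\,(\omega_{14}e_{24}e_{34}+\omega_{24}e_{14}e_{34}+\omega_{34}e_{14}e_{24}). \tag{4.7}
$$

#### 2. Transverse integration

Appendix C shows that, up to $O(t^{2-\sigma})$, only nearly collinear waves matter and their frequencies may be expanded. Take the axis ${\bf m}={\bf m}_{12}$. A line with longitudinal and transverse components $\kappa$ and ${\bf p}$ then has $\omega=\kappa+p^2/2\kappa$.

Write ${\bf p}_{13}=-{\bf p}_{14}={\bf p}$, ${\bf p}_{23}=-{\bf p}_{24}={\bf p}'$ and ${\bf p}_{34}={\bf p}+{\bf p}'$. With $t_{ij}=t_i-t_j$, the phase is $\sum\Omega_it_i=Q/2$, where

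$$
Q=\left(\frac{t_{13}}{\kappa_{13}}+\frac{t_{14}}{\kappa_{14}}\right)p^2+\left(\frac{t_{23}}{\kappa_{23}}+\frac{t_{24}}{\kappa_{24}}\right)p'^2+\frac{t_{34}}{\kappa_{34}}|{\bf p}+{\bf p}'|^2 .
$$

Regard $Q$ as a $2\times2$ matrix. The Gaussian integral over ${\bf p},{\bf p}'$ equals $-(2\pi)^2/(\det Q-i0\,{\rm tr}\,Q)$.

Introduce the gaps $u_1=t_{12}$, $u_2=t_{23}$, $u_3=t_{34}$, and the products

$$
X=\kappa_{14}\kappa_{23},\qquad Y=\kappa_{12}\kappa_{34},\qquad\Pi=\prod_{i<j}\kappa_{ij}.
$$

The constraints $\sum_j\kappa_{ij}=0$ give $\kappa_{13}\kappa_{24}=X+Y$ and

$$
\det Q=\frac{\kappa_{12}^2}\Pi\left[Xu_1u_3-Yu_2(u_1+u_2+u_3)\right]. \tag{4.8}
$$

The factor $\kappa_{12}^2$ cancels the one in $d\xi_{12}$.

#### 3. Time integration

The determinant is homogeneous of degree two in the gaps. Integration over $t_4$ and over the total length $t_{14}$ therefore gives $t^2/2$, and leaves an integral over the triangle $u_1+u_2+u_3=1$. Integrating first over $u_2$, we find

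$$
\begin{aligned}
{\rm P.V.}\int\frac{du_1du_2}{Xu_1u_3-Yu_2}&=\int_0^1\frac{\ln|Xu_1/Y|}{Xu_1+Y}\,du_1=\frac{L(-X/Y)}X,\\
\int\delta(Xu_1u_3-Yu_2)\,du_1du_2&=\frac{\theta(XY)}{|X|}\ln\left(1+\frac XY\right).
\end{aligned}
$$

Here $\theta$ is the step function and

$$
L(z)=\int_0^z\frac{\ln|y|}{y-1}\,dy .
$$

For $XY>0$ the determinant vanishes on a smooth curve that joins the corners $u_1=1$ and $u_3=1$ and is transverse to the sides there. On this curve $Q$ has rank one, so its trace keeps one sign. At $u_1=1$ that sign is $-{\rm sgn}(\kappa_{12}\kappa_{13}\kappa_{14})$, which fixes the $i0$ prescription. Since $\Pi=XY(X+Y)$,

$$
I[F]=-\frac{32\lambda^2}{\pi^2}\,t^2\int F\,{\cal K}\,d{\bf m}\,d\kappa+O(t^{2-\sigma}), \tag{4.9}
$$

where $d\kappa=d\kappa_{12}d\kappa_{13}d\kappa_{23}$ and

$$
{\cal K}=Y(X+Y)\left[L\!\left(-\frac XY\right)-i\pi\,\theta(XY)\,{\rm sgn}(\kappa_{12}\kappa_{13}\kappa_{14})\ln\left(1+\frac XY\right)\right]. \tag{4.10}
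$$

The vertex correction thus grows exactly as $t^2$. Reversing all $\kappa_{ij}$ conjugates ${\cal K}$ and leaves $F_e$ unchanged. Inserting (4.6) into (4.9) gives

$$
Z_{\rm tet}=-\frac{2\lambda^2}{\pi^2\omega}\sum_{j=2}^4\int\delta(\omega-\kappa_{j1})\,\frac{\partial P}{\partial e_{1j}}\,{\cal K}\,d\kappa, \tag{4.11}
$$

$$
D_{\rm tet}=\frac{4\lambda^2}{\pi^2\omega}\sum_{j=2}^4\int\delta(\omega-\kappa_{1j})\,P\,{\rm Re}\,{\cal K}\,d\kappa . \tag{4.12}
$$

In these formulas $\omega_{ij}=\kappa_{ij}$ and all directions equal ${\bf m}$. This completes the derivation of (2.3).

Two checks are available. For equipartition, $e={\rm const}$, the quantities $N$ and $P$ vanish identically, and so does $D$. Also, the terms of (1.2) that contain the factor $e(\xi)$ itself add up to $|G|^2e(\xi)$, with $G$ given by (1.1).

### D. Short waves

For $\omega\gg q_+$, Eq. (3.6) gives the law $\gamma\propto\omega^2$ of Ref. [6]. A two-loop term of order $\omega^4$ in $Z$ would compete with it at the damping time $T\sim\omega^{-2}$. We now show that there is none.

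In (4.4), $\gamma_1+\gamma_2-\gamma=O(\omega)$ and $\Delta=O(1)$. Hence ${\rm Re}\,Z_{\rm ring}=O(\omega^2)$ and ${\rm Im}\,Z_{\rm ring}=O(\omega^3)$.

In (4.11) the large wave number runs around a cycle of four or three lines. For four lines, put $\kappa_{13}=q$ and $\kappa_{24}=q'$. Then $XY<0$, and the contribution is

$$
-\frac{2\lambda^2}{\pi^2\omega}\int(\omega-q)^2(\omega-q')^2(\omega-q-q')\,qq'\,L\!\left(1-\frac{qq'}{Y}\right)e(q)e(q')\,dq\,dq',
$$

with $Y=(\omega-q)(\omega-q')$. Each choice of signs of $q$ and $q'$ gives a term of order $\omega^4$, in line with the estimate in Appendix C of [6]. But the terms of order $\omega^4$ and $\omega^3$ are odd in $q$ or $q'$, so the sum is $O(\omega^2)$.

For three lines, $X$ and $Y$ are $O(\omega)$ and the contribution is $O(\omega^3)$. Its leading real part is odd under reversal of the small wave numbers and integrates to zero. Altogether,

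$$
{\rm Re}\,Z=O(\omega^2),\qquad{\rm Im}\,Z=O(\omega^3). \tag{4.13}
$$

Over the damping time, two loops change $\ln|G|$ by only $O(\omega^{-2})$ and the phase by $O(\omega^{-1})$. To this order, therefore, the one-loop damping of short waves is correct. The cancellation resembles that of random sweeping in hydrodynamic turbulence [14].

### E. The third harmonic

Let $q_+$ now be the upper end of the support of $e$ on the given ray, and let $\omega>2q_+$. Then $e$, $St$, $B$ and $N$ vanish at $\xi$. This wave is reached only by merging three initial waves $0<k_1,k_2,k_3\le q_+$. Write $w_i=\omega-k_i$ and

$$
\langle\!\langle f\rangle\!\rangle=\lambda^2\omega\int f\,\delta(\omega-k_1-k_2-k_3)\prod_{i=1}^3k_i\,e(k_i)\,dk_i .
$$

The intermediate wave has a frequency above $q_+$, where (3.9) gives $B=-St/\pi$. From (3.9) and (4.5),

$$
\tfrac12St'[St]=\langle\!\langle w_3^2\rangle\!\rangle,\qquad D_{\rm ring}=-\tfrac13\langle\!\langle w_3^2\rangle\!\rangle . \tag{4.14}
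$$

In (4.12) the observed line joins vertex 1 to a vertex $U$ and must carry all three $k_i$. This requires one remaining vertex, $V$, to feed vertex 1, and the other, $V'$, to feed $U$. We may label

$$
\kappa_{1U}=\omega,\quad\kappa_{1V}=-w_3,\quad\kappa_{UV'}=w_2,\quad
\kappa_{VV'}=-k_1,\quad\kappa_{UV}=k_2,\quad\kappa_{1V'}=-k_3 .
$$

The corresponding term of $P$ is $-\omega w_2w_3\,e(k_1)e(k_2)e(k_3)$. With $y=k_2k_3/w_2w_3$, the three allowed time orders give:

| Order | $Y/w_2w_3$ | $X/w_2w_3$ | ${\rm Re}\,{\cal K}/(w_2w_3)^2$ |
|---|---|---|---|
| $1,U,V,V'$ | $y-1$ | $-y$ | $(1-y)\,L\big(y/(y-1)\big)$ |
| $1,U,V',V$ | $1-y$ | $-1$ | $-y(1-y)\,L\big(1/(1-y)\big)$ |
| $1,V,U,V'$ | $-1$ | $y$ | $(1-y)\,L(y)$ |

Differentiation, together with $L(1)=\pi^2/6$, verifies the identities

$$
L(y)+L\!\left(\frac y{y-1}\right)=\frac{\ln^2(1-y)}2,\qquad
L\!\left(\frac1{1-y}\right)=\frac{\pi^2}6+{\rm Li}_2(y)+\frac{\ln^2(1-y)}2 .
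$$

Since $y(1-y)(w_2w_3)^2=\omega k_1k_2k_3$, the three orders add up to

$$
D_{\rm tet}=\frac4{\pi^2}\Big\langle\!\!\Big\langle w_2w_3\Big[\frac{\pi^2}6+h(y)\Big]\Big\rangle\!\!\Big\rangle,\qquad
h(y)={\rm Li}_2(y)-\frac{1-y}{2y}\ln^2(1-y). \tag{4.15}
$$

Now symmetrize (4.14) and (4.15) over the $k_i$. With $b=k_1k_2+k_2k_3+k_3k_1$ one has $\sum w_i^2=2(\omega^2-b)$ and $\sum_{i<j}w_iw_j=\omega^2+b$. The ratio of the exact integrand to the kinetic one is

$$
R(k_1,k_2,k_3)=1+\frac1{\omega^2-b}\left[\frac{2b}3+\frac2{\pi^2}\sum_{i<j}w_iw_j\,h\!\left(\frac{k_ik_j}{w_iw_j}\right)\right]. \tag{4.16}
$$

The inequalities ${\rm Li}_2(y)>y$ and $(1-y)\ln^2(1-y)\le y^2$ give $h(y)>y/2$. Also $k_i<\omega/2$, which implies $b>\omega^2/4$. Hence

$$
R>1+\frac13\left(\frac23+\frac1{\pi^2}\right)>\frac54 . \tag{4.17}
$$

The kinetic integrand is nonnegative, so the same bound holds for the ratio of the integrals. As $\omega\to3q_+$ all $k_i$ tend to $q_+$ and $y\to1/4$, which gives (1.3).

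The origin of the discrepancy is simple. Three waves can merge in three orders, and the KE adds the three probabilities. Each probability is really only $2/3$ of its kinetic value, by (4.14). But the three amplitudes interfere, and the interference (4.15) more than makes up the loss.

The factor $2/3$ can be checked directly. For one order of merging, the time integral is a divided difference of $\exp(izt)$ at the points $0$, $\Omega$ and $\Omega+\Omega'$, where $\Omega,\Omega'$ are the two mismatches. Both mismatches have one fixed sign and uniform density. Their quadrant is one of six sectors related by permuting the three points, so it holds $1/6$ of the Plancherel integral. The KE takes half a delta function for each mismatch, that is, $1/4$.

Thus $D\ne0$ for every nonzero spectrum of our class. No other smooth equation $de/dT={\cal F}[e]$ can repair this. The first order would force ${\cal F}=St$, and the second would then force $D=0$. The balance equation of [6] also misses $D$, because its Lorentzians reduce to $M$ of (3.2) as their width tends to zero.

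## 5. Conclusion

We have obtained the damping and the frequency correction of random sound through two loops. The logarithmic frequency correction of [6] exponentiates through this order and produces no dispersion. The finite correction (3.7) is dispersive and affects the energy transfer. The two-loop terms are negligible over the damping time of short waves. For the waves that carry the energy they are comparable to the one-loop terms at $T\sim1$.

The closure proposed in [4] and adopted in [6] therefore fails at the second order in $T$, by the explicit amount $D$. This does not contradict the exponent $3/2$, which follows from scaling. It does remove the perturbative justification for calculating the Kolmogorov constant from the dispersionless KE.

We expect that every higher order also has a finite limit after the sound speed is renormalized, and that this limit is described by the paraxial equation of nonlinear acoustics [15] with random data. We have not proved this. The sum of the series and the slower exchange of energy between rays also remain open.

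## Appendix A: Rules for the Tetrahedron

Iterating (2.2) and pairing the initial amplitudes gives the following rules. They are the finite-time form of the prescription in [11].

1. Vertex $i$ carries $W_i\exp(-i\Omega_it_i)$.
2. Each vertex $j>1$ generates one amplitude entering a later vertex $i<j$. That line carries $-i\epsilon\omega_{ij}/2$, which includes the two ways of assigning the inputs of $j$.
3. Every other line is a pairing and carries $e_{ij}$.

Summing over the choices in rule 2 gives $(-i\epsilon/2)^3P$, with $P$ as in (4.7).

For the spectrum, (2.2) and symmetrization give

$$
\frac d{dt}\int\varphi\,C(t,t)\,d\xi=\frac{i\epsilon}6\int\Big(\sum_{r=1}^3\varphi_r\omega_r\Big)W\langle a_1a_2a_3\rangle\exp\Big(-it\sum_r\omega_r\Big).
$$

The integral is over triads, with the delta function of homogeneity extracted from the average. This vertex is vertex 1 of the diagram. Its three legs can be attached to the other vertices in six ways, which gives $F_e$.

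For the Green's function, vertex 1 has the output $\xi_{j1}$ and carries $-i\epsilon\omega_{j1}/2$. The differentiated initial amplitude enters vertex $j$. The line $1j$ then carries unity and is not available in rule 2. This replaces $P$ by $\partial P/\partial e_{1j}$ and gives $F_G$.

## Appendix B: Calculation of the Frequency Correction

By (3.3), $\chi$ is the limit as $a\to0$ of

$$
\frac\omega4\int_{|\Omega|>a}\frac{\omega_1W^2e_2}\Omega\,d_{12}+\nu\omega(\ln a+\gamma_E-1).
$$

Fix $\xi_2=(q,{\bf m}_2)$, and put $x={\bf m}\cdot{\bf m}_2$ and $d=\omega-q$. Then

$$
\omega_1^2=d^2+2\omega q(1-x),\qquad W=\mu-2+x+\frac{(1+x)d}{\omega_1},\qquad\Omega=d-\omega_1 .
$$

The sum over the two signs of $\omega_1$ is rational:

$$
\sum_\pm\frac{\omega_1W^2}\Omega=-\frac{(\mu-1+2x)^2d^2}{\omega q(1-x)}-2(\mu-2+x)^2 . \tag{B1}
$$

For small $a$ the condition $|\Omega|>a$ becomes $1-x>a|d/\omega q|$. Replacing it by $1-x>a$ leaves the difference

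$$
\frac\omega4\,2\pi(\mu+1)^2\int q^2e_2\,\frac{d^2}{\omega q}\ln\left|\frac d{\omega q}\right|dq,
$$

which is the second term of (3.7).

With the new cutoff we may symmetrize (B1) in $q\to-q$, which turns $-d^2/\omega q$ into $2$. What is left is exactly $\omega c_1$, with

$$
c_1=\lim_{a\to0}\left\{\nu(\ln a+\gamma_E-1)+\frac12\int_{1-x>a}{\cal E}({\bf m}_2)\left[\frac{(\mu-1+2x)^2}{1-x}-(\mu-2+x)^2\right]d{\bf m}_2\right\}. \tag{B2}
$$

## Appendix C: Estimation of the Remainders

### 1. Rings with equal frequencies

The factor $\omega$ in $\Sigma$ and $\Psi$ cancels the denominator in (3.1). Hence $|g'|+|\psi'|\le{\rm const}\cdot\ln(2+\tau)$ uniformly for bounded $\xi$. For $|\omega|\ge\kappa_*$, the derivatives of the remainders of $g$ and $\psi$ are $O(\kappa_*^{-n}\tau^{-\sigma})$, with some fixed $n$.

Each remainder enters (4.1) or (4.2) as a function of just one of $t'$, $s$ and $\tau$. In the first two cases integrate explicitly over the other time. In the third, integrate by parts. The double time integral is then

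$$
O\big(\kappa_*^{-n}t^{2-\sigma}\min(t,|\Omega|^{-1})\big).
$$

Integration over $\Omega$ with a bounded density turns the minimum into $\ln t$.

Triads with $|\omega_1|$ or $|\omega_2|$ below $\kappa_*$ have density $O(\kappa_*)$. By the same argument they contribute $O(\kappa_*t^2\ln^2t)$. Taking $\kappa_*$ to be a small negative power of $t$ gives the error in (2.3).

### 2. A bound on denominators

We use the resolvent representation familiar from rigorous kinetic theory [16]. Let $E_j=\Omega_1+\dots+\Omega_j$. Writing the constraint on the five time gaps as a Fourier integral bounds the ordered time integral by

$$
{\rm const}\int\frac{d\alpha}{|\alpha+i/t|^2}\prod_{j=1}^3\frac1{|\alpha-E_j+i/t|}. \tag{C1}
$$

Suppose that two of the $E_j$ have a bounded joint density. Integrating over them gives $\ln^2t$. The rest of (C1) is $O(t^2)$ in general. Where the third $E_j$ exceeds $\rho$ in modulus it is $O(t/\rho)$, as one sees by splitting the integral at $|\alpha|=\rho/2$.

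### 3. The tetrahedron

The weights $F$ are bounded and have bounded support. Fix the wave vector ${\bf K}$ of the line joining any two vertices. Their mismatches then depend on separate loop momenta. By (3.1) their joint density is at most ${\rm const}/K^2$, which is integrable over ${\bf K}$.

The vertex pairs $(1,2)$, $(3,4)$ and $(1,4)$ correspond to $(E_1,E_2)$, $(E_2,E_3)$ and $(E_1,E_3)$. So any two of the $E_j$ have a bounded joint density, and the region $\max|E_j|>\rho$ contributes $O(t\rho^{-1}\ln^2t)$.

Next, every line meets the pair $(1,2)$ or $(3,4)$. Restricting its frequency to $|\omega|<\kappa_*$ makes the corresponding density $O(\kappa_*)$. This region therefore contributes $O(\kappa_*t^2\ln^2t)$.

Choose $\kappa_*=t^{-1/20}$ and $\rho=t^{-19/20}$. Both regions are then negligible.

In the remaining region use the identity

$$
|{\bf m}_1-{\bf m}_2|^2=\frac{\Omega(\Omega-2\omega)}{\omega_1\omega_2},
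$$

which holds for any triad in the notation of (2.2). It shows that all transverse momenta are $O(p_*)$, with $p_*=\rho^{1/2}/\kappa_*$. We may thus restrict the integral to $|\kappa_{ij}|\gtrsim\kappa_*$ and $p,p'\lesssim p_*$, where all angles are $O(\vartheta)$, with $\vartheta=p_*/\kappa_*$.

There the expansion of Section 4C changes the weight by $O(\vartheta)$ and the phase by $O(t\vartheta^4)$. The total error is

$$
O\big(t^4p_*^4(\vartheta+t\vartheta^4)\big)=O(t^{2-3/40}).
$$

The expanded integral obeys the same bounds, because its mismatches have the density (3.1) taken on the ray. Its unbounded $E_j$ are handled in the shells $\max|E_j|\sim2^l\rho$, whose contributions $t(2^l\rho)^{-1}\ln^2(2^l\rho t)$ are summable. We may therefore remove the restrictions again.

After the time integration the expanded integral converges absolutely. This permits a Gaussian convergence factor in ${\bf p},{\bf p}'$, which is the origin of the $i0$ in Section 4C.

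### 4. Rings with opposite frequencies

Let ${\bf K}$ be the wave vector of the single lines. Call the ends of the two double lines $A,A'$ and $B,B'$. At fixed ${\bf K}$, the mismatches $\Omega_A$ and $\Omega_B$ have joint density at most ${\rm const}/K^2$, while

$$
\Omega_A+\Omega_{A'}=-\Omega_B-\Omega_{B'}=\pm2K .
$$

Up to relabeling there are three time orders:

- For $AA'BB'$, $E_2=\pm2K$.
- For $ABB'A'$, $E_1-E_3=\pm2K$.
- For $ABA'B'$, $E_1-E_2+E_3=\pm2K$.

In each case one of the listed $E_j$ is at least $2K/3$ in modulus, and the other two determine $\Omega_A$ and $\Omega_B$. By (C1), these diagrams are bounded by

$$
{\rm const}\cdot t\ln^2t\int\min(t,K^{-1})\,dK=O(t\ln^3t).
$$

## Appendix D: Higher Terms of the Equation of State

Write the omitted powers of $\eta$ in (2.1) as Wick products with respect to the initial field. The contractions change the squared sound speed by $\frac12(\mu-2)(\mu-3)\langle\eta^2\rangle+O(\epsilon^4)$, and they change $\mu$ by $O(\epsilon^2)$. The first change is removed by rescaling $t$ and ${\bf v}$. It adds the constant $\frac14(\mu-2)(\mu-3)\int{\cal E}\,d{\bf m}$ to $c_1$. The residual changes of $\mu$ and of the initial data affect (2.3) by $O(t\ln t)$.

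The other diagrams of order $\epsilon^4$ that contain a higher vertex have at most three vertices. Those with one or two vertices have at most one intermediate frequency and are $O(t\ln t)$.

There are two with three vertices. In the first, each three-wave vertex is joined to the four-wave vertex by a double line. Its two intermediate frequencies have a bounded joint density, so it is $O(t\ln^2t)$. The second is a phase shift proportional to the time integral of the change in $\langle\eta^2\rangle$. The secular part of that change vanishes by (3.10), leaving $O(t^{2-\sigma})$. Hence $Z$ and $D$ are unchanged.

## References

[1] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[2] D. J. Benney and P. G. Saffman, Proc. R. Soc. A **289**, 301 (1966).

[3] V. E. Zakharov and R. Z. Sagdeev, Sov. Phys. Dokl. **15**, 439 (1970).

[4] A. C. Newell and P. J. Aucoin, J. Fluid Mech. **49**, 593 (1971).

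[5] B. B. Kadomtsev and V. I. Petviashvili, Dokl. Akad. Nauk SSSR **208**, 794 (1973).

[6] V. S. L'vov, Yu. L'vov, A. C. Newell and V. Zakharov, Phys. Rev. E **56**, 390 (1997); arXiv:chao-dyn/9607007.

[7] A. F. Andreev and I. M. Khalatnikov, Sov. Phys. JETP **17**, 1384 (1963).

[8] V. S. L'vov, Yu. V. L'vov and A. Pomyalov, *Anisotropic spectra of acoustic turbulence*, arXiv:chao-dyn/9905032.

[9] S. Galtier, *Fast magneto-acoustic wave turbulence and the Iroshnikov–Kraichnan spectrum*, arXiv:2303.00643.

[10] E. A. Kochurin and E. A. Kuznetsov, *Three-dimensional acoustic turbulence: weak versus strong*, arXiv:2407.08352.

[11] V. Rosenhaus, D. Schubring, M. S. J. Shuvo and M. Smolkin, *Loop diagrams in the kinetic theory of waves*, arXiv:2308.00740.

[12] Y. Castin, A. Serafin and A. Sinatra, *Phonon damping in a 2D superfluid: insufficiency of Fermi's golden rule at low temperature*, arXiv:2307.12705.

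[13] R. H. Kraichnan, J. Fluid Mech. **5**, 497 (1959); H. W. Wyld, Ann. Phys. **14**, 143 (1961).

[14] R. H. Kraichnan, Phys. Fluids **7**, 1723 (1964).

[15] E. A. Zabolotskaya and R. V. Khokhlov, Sov. Phys. Acoust. **15**, 35 (1969).

[16] L. Erdős and H.-T. Yau, Comm. Pure Appl. Math. **53**, 667 (2000); J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).
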